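# The tail exponent and the decay of correlations in interference queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal stationary regime of the interference queueing network on $\mathbb Z^d$, for every summable interference sequence and every load $\rho<1$. We prove that the queue length has an exact exponential decay rate $\gamma$, and we give a variational formula for it. We bound $\gamma$ on both sides by the reciprocal of a random-walk Green function. Consequently $\gamma$ vanishes in heavy traffic if and only if the walk is recurrent. In the plane we find the exact heavy-traffic asymptotics of $\gamma$. We also prove that covariances are always summable, decay exponentially for finite-range interference, and have the same order as the interference when it follows a power law.

## 1. Introduction

### The model

Let $a_j=a_{-j}\ge0$ for $j\in\mathbb Z^d$, with $a_0=1$ and $\bar a=\sum_ja_j<\infty$. Put
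$$(Ax)_i=\sum_ja_{i-j}x_j,\qquad R_i(x)=\frac{x_i}{(Ax)_i}\in[0,1]\qquad(0/0=0).$$
Each site carries a queue. In state $x$, queue $i$ gains a customer at rate $\lambda$ and loses one at rate $R_i(x)$. Throughout, we assume
$$0<\rho:=\lambda\bar a<1.$$
Let $X(t)$ be the minimal stationary process, obtained by starting empty at time $-\infty$, and write $X=X(0)$.

### Previous results

Sankararaman, Baccelli and Foss [1] introduced the model and proved $\mathbb EX_0=\lambda/(1-\rho)$. They asked how fast $\operatorname{Cov}(X_0,X_k)$ decays [1, Question 1.14]. Shneer and Stolyar [2] proved $\mathbb EX_0^2<\infty$.

To my knowledge, the best results on tails and correlations are the following, due to Banerjee and Sankararaman [3].

* The tail is bounded between two exponentials. Their proof places all limit points of $-n^{-1}\log\mathbb P(X_0\ge n)$ in $[c_*,\log(1/\lambda)]$, where $c_*e^{c_*}=\frac{1-\rho}{\bar a(1+\lambda)}$.
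* The maximum queue length in a box of radius $N$ lies between $C_1\log N$ and $C_2\log N$ with probability tending to one.
* The field $X$ is mixing. No rate is given.

When $\bar a>1$ and $\rho\uparrow1$, the two tail exponents above differ by a factor of order $(1-\rho)^{-1}$.

### New results

For $r\in[0,1]$ and $p,v\in\mathbb R$, let
$$h(r,p)=\lambda(e^p-1)+r(e^{-p}-1),\qquad L(v,r)=\sup_{p\ge0}\{pv-h(r,p)\}.$$
Call a path $x:[0,T]\to[0,\infty)^{\mathbb Z^d}$ *admissible* if $x(0)=0$, its coordinates are absolutely continuous, and all but finitely many of them vanish identically. Define
$$S(x)=\sum_i\int_{\{t:\,x_i(t)>0\}}L(\dot x_i,R_i(x))\,dt,$$
$$\gamma=\inf\{S(x):\ T>0,\ x\text{ admissible on }[0,T],\ x_0(T)\ge1\}.$$

**Theorem 1 (exact exponent).** We have $0<\gamma<\infty$ and
$$\lim_{n\to\infty}\frac1n\log\mathbb P(X_0\ge n)=-\gamma .$$
Moreover, almost surely,
$$\lim_{N\to\infty}\frac{\max_{\|i\|_\infty\le N}X_i}{\log N}=\frac d\gamma .$$

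The operator $P=A/\bar a$ is the transition matrix of a symmetric random walk. Set
$$g(\zeta)=\sum_{n\ge0}\zeta^nP^n(0,0),\qquad \ell(s)=\int_0^1\frac{d\theta}{\theta+(1-\theta)s}=\frac{\log(1/s)}{1-s}.$$
The function $\ell$ is decreasing on $(0,1]$, and $\ell(1)=1$.

**Theorem 2 (size of the exponent).**

(a) With $\beta=\sqrt{1-(1+\lambda)/g(\rho)}$,
$$\frac{\ell(\beta)}{g(\rho)}\le\gamma\le\frac{2\ell(\sqrt\lambda)}{g(\sqrt\rho)}.$$
In particular, $1\le\gamma\,g(\rho)\le2\ell(\sqrt\lambda)$.

(b) Fix $a$ and let $\rho\uparrow1$. Then $\gamma\to0$ if and only if the walk is recurrent. In that case $\limsup\gamma\,g(\sqrt\rho)\le2$.

(c) Suppose that the support of $a$ generates $\mathbb Z^d$ and that $\Sigma=\bar a^{-1}\sum_ja_j\,jj^{\mathsf T}$ is finite. As $\rho\uparrow1$:

* if $d=1$, then $\sqrt2-o(1)\le\gamma/\sqrt{\Sigma(1-\rho)}\le2+o(1)$;
* if $d=2$, then
$$\gamma\sim\frac{4\pi\sqrt{\det\Sigma}}{\log\frac1{1-\rho}};$$
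* if $d\ge3$, then $\gamma\ge1/g(1)>0$, although $\mathbb EX_0\to\infty$.

The lower bound in (a) improves that of [3] for all parameters, because $1/g(\rho)\ge1-\rho>c_*$. For non-interacting queues, both bounds in (a) equal the true value $\log(1/\lambda)$.

Let $e_j$ be the configuration with a single customer at $j$, and put $\delta_jf=\sup_x|f(x+e_j)-f(x)|$.

**Theorem 3 (correlations).** There is a summable function $W:\mathbb Z^d\to(0,\infty)$ with the following properties.

(a) If $f,f'$ are Lipschitz functions of finitely many coordinates (for example, bounded ones), then
$$|\operatorname{Cov}(f(X),f'(X))|\le\sum_{j,k}\delta_jf\;\delta_kf'\;W(j-k).$$

(b) If $a$ decays exponentially, in particular if it has finite support, then $W$ decays exponentially. If $a_k=O(|k|^{-\alpha})$ for some $\alpha>0$, then $W(k)=O(|k|^{-\alpha})$.

(c) There is $c>0$ such that $c\,a_k\le\operatorname{Cov}(X_0,X_k)\le W(k)$ for all $k$.

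(d) With $\sigma^2=\sum_k\operatorname{Cov}(X_0,X_k)\in(0,\infty)$,
$$(2N+1)^{-d/2}\sum_{\|i\|_\infty\le N}(X_i-\mathbb EX_0)\ \Rightarrow\ \mathcal N(0,\sigma^2).$$

Thus covariances decay exponentially if and only if $a$ does, and $a_k\asymp|k|^{-\alpha}$ implies $\operatorname{Cov}(X_0,X_k)\asymp|k|^{-\alpha}$. This answers the question from [1].

## 2. Preliminaries

The process is driven by independent Poisson processes $\mathcal A_i$ of rate $\lambda$ on $\mathbb R$ and $\mathcal D_i$ of unit intensity on $\mathbb R\times[0,\infty)$. Points of $\mathcal A_i$ are arrivals. An atom $(t,u)$ of $\mathcal D_i$ causes a departure if $u\le R_i(X(t-))$. Atoms with $u>1$ do not affect $X$.

For finite $\Lambda\subset\mathbb Z^d$, let $X^\Lambda$ be the process built in the same way with all queues outside $\Lambda$ kept empty. It is a stationary irreducible Markov chain, determined by the Poisson processes in $\Lambda$. Vectors indexed by $\Lambda$ are extended by zero. We use two known facts.

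**(F1)** The dynamics preserves the coordinatewise order, and $X^\Lambda_i\uparrow X_i$ almost surely as $\Lambda\uparrow\mathbb Z^d$. See [1] and [3, §3.2]. There $a$ is truncated as well, and $X^\Lambda$ lies between the doubly truncated process and $X$.

**(F2)** $\mathbb Ee^{\theta_0X_0}<\infty$ for some $\theta_0>0$ [3, Theorem 2.1].

The function $L\ge0$ is finite. It is nondecreasing and $1$-Lipschitz in $r$. Also,
$$h(r,p)=(1-e^{-p})(\lambda e^p-r),\qquad L(r-\lambda,r)=(r-\lambda)\log(r/\lambda)\quad(r\ge\lambda).\tag{1}$$
The identity $(R_i(z)-R_i(x))(Ax)_i=z_i-x_i-R_i(z)(A(z-x))_i$ gives
$$|R_i(z)-R_i(x)|\le2(A|z-x|)_i/x_i\qquad(x_i>0).\tag{2}$$
Finally, $R_i$ is homogeneous of degree zero. Hence the path $t\mapsto s\,x(t/s)$ has action $sS(x)$.

## 3. Proof of Theorem 1

The constant $\gamma$ is a Freidlin–Wentzell quasipotential. The difficulties are that the rates are singular at zero and that space and time are both unbounded. Lemma 6 is the key step.

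Clearly $\gamma<\infty$. Positivity follows from Theorem 2(a), whose proof uses only the definition of $\gamma$.

### 3.1 The lower bound on the probability

**Lemma 4.** Let $y$ be admissible, supported in a finite set $\Lambda$, with $y_0(T)\ge1$. Then
$$\liminf_n n^{-1}\log\mathbb P(X_0^\Lambda\ge n)\ge-S(y).$$

*Proof.* Assume $S(y)<\infty$ and fix $\eta\in(0,1)$. For $i\in\Lambda$, define functions on $[0,T]$ by
$$r_i=\min\{1,\ R_i(y)+2\bar a\eta/y_i\},\qquad\tilde r_i=\max\{r_i,\ \lambda-\dot y_i\},$$
with $r_i=1$ where $y_i=0$.

Let $Z_i$ be a single queue started empty at time $0$, with arrivals $\mathcal A_i$. When nonempty, it loses a customer at each atom $(s,u)$ of $\mathcal D_i$ with $u\le\tilde r_i(s/n)$. Let
$$E_n=\{|Z_i(nt)/n-y_i(t)|\le\eta\ \text{ for all }i\in\Lambda,\ t\le T\}.$$

On $E_n$ we have $Z\le X^\Lambda$ throughout $[0,nT]$. Indeed, the order could first fail only at a departure from $X_i^\Lambda$, at a time $s$ with $X_i^\Lambda(s-)=Z_i(s-)\ge1$. By (2), its mark satisfies
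$$u\le R_i(X^\Lambda(s-))\le R_i(Z(s-))\le r_i(s/n),$$
so $Z_i$ also has a departure.

On $\{y_i>0\}$, let $p_i(t)\ge0$ be the maximizer defining $L(\dot y_i,r_i)$. Put $p_i=0$ elsewhere. Let $\tilde{\mathbb P}$ be the law under which the arrivals and potential departures of $Z_i$ at time $nt$ have intensities $\lambda e^{p_i(t)}$ and $\tilde r_i(t)e^{-p_i(t)}$.

The difference of these intensities equals $\dot y_i$ on $\{y_i>0\}$. If $p_i>0$, this is the first-order condition, and $\tilde r_i=r_i$. If $p_i=0$, then $\dot y_i\le\lambda-r_i$, so $\tilde r_i=\lambda-\dot y_i$. Almost everywhere on $\{y_i=0\}$ the difference is $\lambda-1<0$.

The intensities are integrable, and $y_i$ is the Skorokhod reflection at $0$ of the integrated difference. By the law of large numbers and continuity of the reflection map, $\tilde{\mathbb P}(E_n)\to1$.

The relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$ is $nS_\eta$, where
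$$S_\eta=\sum_i\int_{\{y_i>0\}}L(\dot y_i,r_i)\,dt .$$
The entropy inequality therefore gives
$$\log\mathbb P(X_0^\Lambda\ge(1-\eta)n)\ge\log\mathbb P(E_n)\ge-\frac{nS_\eta+\log2}{\tilde{\mathbb P}(E_n)}.$$
Let $n\to\infty$ and then $\eta\to0$. By dominated convergence, $S_\eta\to S(y)$. ∎

### 3.2 Extracting a path

Put $\gamma'=\liminf_n\big(-n^{-1}\log\mathbb P(X_0\ge n)\big)$. By Lemma 4 and (F1), the corresponding limsup is at most $\gamma$. It remains to prove $\gamma\le\gamma'$.

Let $\hat L\ge L$ be defined like $L$, but with the supremum taken over all $p\in\mathbb R$.

**Lemma 5.** There is a path $x:(-\infty,0]\to[0,\infty)^{\mathbb Z^d}$ with the following properties.

(i) $x_0(0)\ge1$ and $M:=\sup_{i,t}x_i(t)<\infty$.

(ii) For all $i$, all $\theta>0$ and all finite families of disjoint intervals $(s_k,t_k)$,
$$\theta\sum_k|x_i(t_k)-x_i(s_k)|\le\gamma'+2e^\theta\sum_k(t_k-s_k).$$
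Hence the coordinates are absolutely continuous and equicontinuous, and their variations on a bounded interval are uniformly bounded.

(iii) $\sum_i\int_{\{x_i>0\}}\hat L(\dot x_i,R_i(x))\,dt\le\gamma'$.

*Proof.* Let $X^n(t)=X(nt)/n$ for $t\le0$. The jumps of $X_i$ occur among the points of a Poisson process of rate $1+\lambda\le2$. Together with (F2), this shows that the polygonal interpolations of $X^n$ at mesh $1/n$ are exponentially tight in the product space $C((-\infty,0])^{\mathbb Z^d}$. They are also exponentially equivalent to $X^n$ in each coordinate on each bounded interval. These are the standard estimates of [4, §5.1], applied to the dominating Poisson processes.

It follows that there is a continuous path $x$ with $x_0(0)\ge1$ such that
$$\limsup_nn^{-1}\log\mathbb P(X^n\in U)\ge-\gamma'\tag{3}$$
for every neighbourhood $U=\{z:|z_i-x_i|<\eta\text{ on }[-T,0]\text{ for all }i\in\Lambda\}$ with $\Lambda$ finite. To see this, take a compact set whose complement has exponential decay rate greater than $\gamma'$. If no such $x$ existed, the part of this compact set where $z_0(0)\ge1$ would be covered by finitely many neighbourhoods, each with rate greater than $\gamma'$. This contradicts the definition of $\gamma'$.

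Markov's inequality and (3) give the following test.

> If $\sup_n\mathbb Ee^{nF_n}<\infty$, and $F_n\ge c$ on $\{X^n\in U\}$ outside an event of probability $O(e^{-(\gamma'+1)n})$, then $c\le\gamma'$.

Taking $F_n=\theta_0X_i^n(t)$ proves (i). Taking
$$F_n=\theta\sum_k|X_i^n(t_k)-X_i^n(s_k)|-2e^\theta\sum_k(t_k-s_k)$$
proves (ii).

For (iii), take finitely many real step functions $p_i$, each supported in a compact subset of $\{x_i>0\}\cap[-T,0]$. Set
$$F(z)=\sum_i\Big(\int p_i\,dz_i-\int h(R_i(z),p_i)\,dt\Big).$$
The exponential martingale of the arrival and departure counts gives $\mathbb Ee^{nF(X^n)}=1$.

The integrals $\int p_i\,dz_i$ are finite linear combinations of increments, so they are close to their values at $x$ on a small $U$. By (2), the remaining part of $|F(X^n)-F(x)|$ is at most a constant times a finite sum of terms
$$\int_{-T}^0\sum_ja_j|X_{i+j}^n-x_{i+j}|\,dt .$$
Let $\varepsilon_K=\sum_{|j|>K}a_j$. For fixed $K$, the indices $|j|\le K$ contribute little on a small $U$. For $|j|>K$, the path $x$ contributes at most $MT\varepsilon_K$. If $\varepsilon_K>0$, Jensen's inequality and stationarity give
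$$\mathbb P\Big(\int_{-T}^0\sum_{|j|>K}a_jX_{i+j}^n\,dt>\eta\Big)\le\mathbb Ee^{\theta_0X_0}\,\exp\Big(-\frac{\theta_0\eta\,n}{T\varepsilon_K}\Big).$$
For large $K$ this is $O(e^{-(\gamma'+1)n})$. The test therefore yields $F(x)\le\gamma'$.

By dominated convergence, this inequality extends to bounded measurable $p_i$ with compact support in $\{x_i>0\}$. On such compact sets, choose $p_i$ to maximize $p\dot x_i-h(R_i(x),p)$ over $|p|\le k$. Monotone convergence gives (iii). ∎

### 3.3 Localizing the path

Fix $b\in(\lambda,1/\bar a)$. For the path $x$ of Lemma 5, let
$$B(t)=\{i:R_i(x(t))>b\}=\{i:x_i(t)>b(Ax(t))_i\}.$$

**Lemma 6.** $\int_{-\infty}^0|B(t)|\,dt<\infty$.

*Proof.* Put $\kappa=(b-\lambda)(1-b\bar a)\in(0,1)$. Let $c_i=\dot x_i-\lambda+R_i(x)$ on $\{x_i>0\}$, and $c_i=0$ elsewhere.

Testing $\hat L$ with $p=0$ and $p=\pm\theta$ gives $\hat L(\dot x_i,R_i(x))\ge\theta(|c_i|-2\theta)_+$ for $0<\theta\le1$. Take $\theta=\kappa/8$ and set $c_i'=(|c_i|-\kappa/4)_+$. By (iii),
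$$C_1:=2\sum_i\int_{-\infty}^0c_i'\,dt<\infty .$$

Let $q_i=(R_i(x)-b)_+$, which vanishes off $B$. Almost everywhere,
$$\dot x_j\ge\lambda-b-q_j+c_j\quad\text{for every }j,$$
with equality for $j\in B$. On $\{x_j=0\}$ the inequality holds because $\dot x_j=0$ almost everywhere there. Consequently, for $i\in B$,
$$\dot x_i-b(A\dot x)_i\le-\frac\kappa2-q_i+b(Aq)_i+c_i'+b(Ac')_i.\tag{4}$$

Take a positive summable sequence $\phi$, and set $w=\min\{1,\ k\sum_{m\ge0}(bA)^m\phi\}$. Then $w$ is summable, $bAw\le w$, and $w\uparrow1$ as $k\to\infty$. Define
$$V(t)=\sum_iw_i\big(x_i-b(Ax)_i\big)_+,\qquad w(B)=\sum_{i\in B}w_i.$$
By (ii), $V$ is locally absolutely continuous and may be differentiated term by term.

Multiply (4) by $w_i$ and sum over $i\in B$. Since $A$ is symmetric,
$$\sum_iw_i\,b(Aq)_i\le\sum_{i\in B}w_iq_i,\qquad\sum_iw_i\,b(Ac')_i\le\sum_ic_i'.$$
Hence $\dot V\le-\frac\kappa2w(B)+2\sum_ic_i'$. Therefore, for every $s<0$,
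$$\frac\kappa2\int_s^0w(B(t))\,dt\le V(s)+C_1.\tag{5}$$

The function $V$ is bounded, so $w(B(\cdot))$ is integrable on $(-\infty,0]$. Since $V\le Mw(B)$, we get $\liminf_{s\to-\infty}V(s)=0$. Now (5) gives $\int_{-\infty}^0w(B)\,dt\le2C_1/\kappa$. Let $k\to\infty$. ∎

**Proof that $\gamma\le\gamma'$.** We have $x\le bAx+M\mathbf 1_B$. Since $x$ is bounded and $b\bar a<1$, iteration gives
$$\sum_ix_i(t)\le\frac{M|B(t)|}{1-b\bar a}.$$
By Lemma 6, $B(-T)$ is empty for some $T>0$, and then $x(-T)=0$. Lemma 6 also gives $\sum_i\int x_i\,dt<\infty$. By equicontinuity, only finitely many coordinates ever exceed a given $\delta\in(0,1)$.

Thus $y=(x-\delta)_+$ on $[-T,0]$ is admissible after a time shift, and $y_0(0)\ge1-\delta$.

Suppose that $x_i>\delta$ and $i\notin B$. Then $\bar aR_i(x)\le1$, so
$$R_i(x)(Ay)_i\ge R_i(x)\big((Ax)_i-\delta\bar a\big)\ge x_i-\delta=y_i.$$
That is, $R_i(y)\le R_i(x)$. As $L$ is nondecreasing and $1$-Lipschitz in $r$,
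$$(1-\delta)\gamma\le S(y)\le\gamma'+\int_{-T}^0\sum_{i\in B(t)}|R_i(y)-R_i(x)|\,dt .$$
The last term tends to $0$ as $\delta\to0$, by (2), Lemma 6 and dominated convergence. This proves the first assertion of Theorem 1.

**The maximum.** If $c>d/\gamma$, then $\sum_{i\ne0}\mathbb P(X_i\ge c\log\|i\|_\infty)<\infty$. The Borel–Cantelli lemma gives the upper bound.

If $0<c<d/\gamma$, choose $\gamma_1>\gamma$ with $c\gamma_1<d$. Lemma 4 provides a finite $\Lambda$ with $\mathbb P(X_0^\Lambda\ge s)\ge e^{-\gamma_1s}$ for all large $s$. For large $N$, the box of radius $N$ contains at least $c'N^d$ disjoint translates of $\Lambda$, where $c'>0$. The corresponding finite systems are independent and lie below $X$. Hence
$$\mathbb P\Big(\max_{\|i\|_\infty\le N}X_i<c\log N\Big)\le\exp(-c'N^{d-c\gamma_1}).$$
This is summable in $N$, which completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

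### 4.1 An obstacle problem

For $\zeta\in(0,1)$, let $G_\zeta=(I-\zeta P)^{-1}$. This operator on $\ell^2$ is symmetric, has nonnegative entries and diagonal $g(\zeta)$, and satisfies $\langle\mu,G_\zeta\mu\rangle\ge\frac12\|\mu\|_2^2$.

For finite $\Lambda$ and $\xi\in\mathbb R^\Lambda$, define
$$\Phi(\xi)=\max_{\mu\in[0,\infty)^\Lambda}\{2\langle\mu,\xi\rangle-\langle\mu,G_\zeta\mu\rangle\}.$$
By strong concavity the maximizer $\mu$ is unique, and $\Phi$ is $C^1$ with gradient $2\mu$. Put $u=G_\zeta\mu$, so that $\mu=u-\zeta Pu$. For $\xi\ge0$, the optimality conditions and the Cauchy–Schwarz inequality give
$$u\ge\xi,\qquad \xi_i=u_i>0\ \text{ if }\mu_i>0,\qquad\Phi=\langle\mu,u\rangle,\qquad u_i^2\le g(\zeta)\Phi.\tag{6}$$

### 4.2 The lower bound in (a)

Let $x$ be admissible and supported in $\Lambda$, with $x_0(T)\ge1$. Take $\zeta=\rho$, $\xi=x(t)$, $g=g(\rho)$ and $J=\sqrt{g\Phi}$. Then $u_i\le J$. Since $\rho P(0,0)=\lambda$, Cauchy–Schwarz also gives
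$$(\rho Pu)_i\le\sqrt{\Phi\cdot(\rho^2P^2G_\rho)(i,i)}=\sqrt{\Phi\,(g-1-\lambda)}=\beta J.$$

Where $\mu_i>0$, we have $x_i=u_i$ and $\lambda(Ax)_i\le(\rho Pu)_i$. Hence
$$\log\frac{R_i(x)}\lambda\ge\log\frac{u_i}{(\rho Pu)_i}=\int_0^1\frac{\mu_i\,d\theta}{\theta u_i+(1-\theta)(\rho Pu)_i}\ge\frac{\ell(\beta)\mu_i}J=:p_i.$$
By (1), $h(R_i(x),p_i)\le0$.

Where $J>0$ we have $\partial_iJ=g\mu_i/J\le g$, so $J$ is Lipschitz. For almost every $t$,
$$\sum_{i:\,x_i>0}L(\dot x_i,R_i(x))\ge\sum_{i:\,\mu_i>0}p_i\dot x_i=\frac{\ell(\beta)}g\,\dot J.$$
Since $J=0$ at time $0$ and $J\ge1$ at time $T$, we obtain $S(x)\ge\ell(\beta)/g$.

### 4.3 The upper bounds in (a) and (b)

Let $\Lambda\ni0$ be finite and connected in the graph with edges $\{i,j\}$ for $a_{i-j}>0$. Let $Q$ be the restriction of $\sqrt\rho\,P$ to $\Lambda$. Define
$$\mathcal E(f)=\langle f,(I-Q)f\rangle,\qquad g_\Lambda=(I-Q)^{-1}(0,0),\qquad f^*=(I-Q)^{-1}e_0/g_\Lambda.$$
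Then $f^*>0$, $f_0^*=1$ and $\mathcal E(f^*)=1/g_\Lambda$. As $\Lambda$ exhausts the component of $0$, we have $g_\Lambda\uparrow g(\sqrt\rho)$.

For $z\in(0,\infty)^\Lambda$, put
$$f=\sqrt z,\qquad\nu=(I-Q)f,\qquad s_i=\max\{\sqrt\lambda,\ (Qf)_i/f_i\},\qquad r_i=\lambda/s_i^2.$$
Jensen's inequality gives $\lambda(Az)_i=\rho(Pf^2)_i\ge(Qf)_i^2$. Together with $R_i\le1$, this shows $R_i(z)\le r_i$.

Solve the locally Lipschitz system
$$\dot z_i=-(r_i-\lambda)_+,\qquad z(0)=(f^*)^2.$$
All coordinates are nonincreasing. If $\nu_i<0$, then $\dot f_i=0$ and so $\dot\nu_i\ge0$. Since $\nu\ge0$ initially, it remains so. In particular $s_i\le1$ and $r_i\ge\lambda$.

The inequality $\nu\ge0$ also gives $f_i\ge Q_{ij}f_j$, so all coordinates stay comparable. At a largest coordinate, $s_i\le\sqrt\rho$. Hence $\sum_iz_i$ decreases at rate at least $\lambda/\rho-\lambda>0$. It follows that all coordinates reach $0$ at the same finite time $T$.

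The reversed path $x(t)=z(T-t)$ is admissible, with $x_0(T)=1$ and $\dot x_i=r_i-\lambda\ge0$. From now on, evaluate $f,\nu,s,r$ along $x$. By (1) and $1-s_i\le\nu_i/f_i$,
$$L(\dot x_i,R_i(x))\le\dot x_i\log(r_i/\lambda)=2\ell(s_i)(1-s_i)\dot x_i\le2\ell(s_i)\cdot2\nu_i\dot f_i.\tag{7}$$
Moreover,
$$\int_0^T\sum_i2\nu_i\dot f_i\,dt=\mathcal E(f^*)=1/g_\Lambda.$$
Since $s_i\ge\sqrt\lambda$, we get $\gamma\le2\ell(\sqrt\lambda)/g_\Lambda$. This completes (a). The equivalence in (b) follows, because recurrence means $g(1)=\infty$.

For the sharper bound in (b), let $\tau=g_\Lambda^{-1/2}<1$. The sum $\sum_i\nu_i=\sum_j(1-\sum_iQ_{ij})f_j$ is nondecreasing along $x$, so $\nu_i\le1/g_\Lambda$. Thus $s_i\ge1-\tau$ wherever $f_i\ge\tau$.

Wherever $f_i<\tau$, we have $\nu_i\le((I-Q)(f\wedge\tau))_i$. Also $(I-Q)(f^*\wedge\tau)\ge0$. Hence
$$\int_0^T\sum_{i:\,f_i<\tau}2\nu_i\dot f_i\,dt\le\mathcal E(f^*\wedge\tau)\le\langle f^*,(I-Q)(f^*\wedge\tau)\rangle=\frac\tau{g_\Lambda}.$$
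Now (7) gives
$$\gamma\le\frac2{g_\Lambda}\Big(\ell(1-\tau)+\tau\,\ell(\sqrt\lambda)\Big).$$
Let $\Lambda$ increase, and then let $\rho\uparrow1$. In the recurrent case $\tau\to0$, which proves (b).

### 4.4 Proof of (c)

The walk is irreducible, and it is aperiodic because $a_0>0$. The local limit theorem [5, §7] gives $P^n(0,0)\sim(2\pi n)^{-d/2}(\det\Sigma)^{-1/2}$. Thus $g(1)<\infty$ for $d\ge3$. As $\zeta\uparrow1$,
$$g(\zeta)\sim\frac1{\sqrt{2\Sigma(1-\zeta)}}\quad(d=1),\qquad g(\zeta)\sim\frac{\log\frac1{1-\zeta}}{2\pi\sqrt{\det\Sigma}}\quad(d=2).$$
In view of (a) and (b), it only remains to prove $\liminf\gamma\,g(\sqrt\rho)\ge2$ when $d=2$.

Fix $\eta\in(0,1/4)$. Put $\zeta=\sqrt\rho\ge1/2$ and $g=g(\zeta)$. Below, $C$ depends only on $a$.

Let $x$ be admissible with $x_0(T)\ge1$. Apply §4.1 with $\xi=(\sqrt{x(t)}-\eta)_+$. By (6), $\Phi$ reaches the value $(1-\eta)^2/g$. Stop the path when this first happens, which can only decrease its action. Before that time, set
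$$f=\eta+u\in[\eta,1],\qquad m_i=\mu_i/f_i,\qquad p_i=2(1-\eta)m_i,\qquad\Gamma_i=\sum_jP(i,j)(u_j-u_i)^2.$$
Then $x\le f^2$, with equality where $\mu_i>0$. Hence $\sum_ip_i\dot x_i=2(1-\eta)\dot\Phi$ almost everywhere.

We claim that, once $g$ is large in terms of $a$ and $\eta$,
$$\sum_ih(R_i(x),p_i)\le0.\tag{8}$$
This implies $S(x)\ge2(1-\eta)^3/g$, and letting $\eta\to0$ finishes the proof.

*A pointwise estimate.* Since $\|\mu\|_2^2\le2\Phi\le2/g$, the $m_i$ are uniformly small for large $g$. Also $\zeta Pf\le f-\mu$, so
$$\lambda(Ax)_i\le\rho(Pf^2)_i\le(\zeta Pf)_i^2+\Gamma_i\le(f_i-\mu_i)^2+\Gamma_i.$$
Where $\mu_i>0$, this gives
$$\frac{R_i(x)}\lambda\ge2-\frac\lambda{R_i(x)}\ge1+2m_i-m_i^2-\eta^{-2}\Gamma_i.$$
For large $g$ we have
$$e^{p_i}\le1+p_i+4m_i^2,\qquad5m_i\le\eta,\qquad m_i\le1-e^{-p_i}\le2m_i.$$
So (1) yields
$$\lambda^{-1}h(R_i(x),p_i)\le-\eta m_i^2+2\eta^{-2}m_i\Gamma_i.\tag{9}$$
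This holds trivially where $\mu_i=0$.

*An estimate for $\Gamma$.* Let $D_1,D_2$ be the forward differences on $\mathbb Z^2$. We use the discrete form of Ladyzhenskaya's inequality: for $v\in\ell^2$,
$$\|v\|_4^4\le\|D_1(v^2)\|_1\|D_2(v^2)\|_1\le4\|v\|_2^2\|D_1v\|_2\|D_2v\|_2.$$
For the first inequality, bound $v_i^2$ by the total variation of $v^2$ along the row through $i$ and along the column through $i$. Then multiply the two bounds and sum over $i$. The second inequality is Cauchy–Schwarz.

On $[-\pi,\pi]^2$ we have $1-\zeta\hat P(\omega)\ge\zeta(1-\hat P(\omega))\ge|\omega|^2/C$. Parseval's identity therefore gives
$$\|D_ku\|_2^2\le C\Phi,\qquad\|D_lD_ku\|_2\le C\|\mu\|_2.$$
By the triangle inequality and the finite second moment of the steps,
$$\|\Gamma\|_2\le\sum_jP(0,j)\|u_{\cdot+j}-u\|_4^2\le C\max_k\|D_ku\|_4^2\le C\sqrt\Phi\,\|\mu\|_2\le Cg^{-1/2}\|m\|_2.$$

Summing (9), the left side of (8) is at most $\lambda(-\eta+C\eta^{-2}g^{-1/2})\|m\|_2^2$. This is nonpositive for large $g$, which proves (8) and Theorem 2. ∎

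## 5. Proof of Theorem 3

We intertwine the generator with a discrete gradient, in the spirit of Chafaï and Joulin's work on birth–death chains [6]. The test function $\psi$ below is a weighted gradient of the quadratic interference functional used for rate conservation in [1].

### 5.1 A slowly varying weight

Let $\varphi_k=e^{-\eta|k|}$. Let $w$ be the multiple of $G_\zeta\varphi$ with $w_0=1$. It is positive, symmetric and summable, and it satisfies
$$Pw\le w/\zeta,\qquad w_{k+j}\ge e^{-\eta|j|}w_k.$$
Using $t_+=t+(-t)_+$, we obtain
$$\sum_ia_{i-k}(w_i-w_k)_+\le\Big[\bar a(\zeta^{-1}-1)+\sum_ja_j(1-e^{-\eta|j|})\Big]w_k\le\frac{1-\rho}2\,w_k,\tag{10}$$
once $\zeta<1$ is close enough to $1$ and $\eta>0$ is small enough. Fix such values and define
$$W=\frac{4\,\mathbb E[((AX)_0+1)^2]}{1-\rho}\;w*w.$$
The expectation is finite by (F2), so $W$ is summable.

*Proof of (b).* Suppose that $a$ decays exponentially. Choose $\theta\in(0,\eta)$ with $\zeta\sum_jP(0,j)e^{\theta|j|}<1$. Then $\sum_ke^{\theta|k|}w_k<\infty$, and the same holds for $W$.

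Suppose that $a_k=O(|k|^{-\alpha})$. An $n$-step walk from $0$ to $k\ne0$ makes a step of length at least $|k|/n$. Conditioning on the other steps gives
$$P^n(0,k)\le n\sup_{|j|\ge|k|/n}P(0,j)\le Cn^{1+\alpha}|k|^{-\alpha}.$$
Thus $G_\zeta(0,k)=O(|k|^{-\alpha})$. The class of summable sequences that are $O(|k|^{-\alpha})$ is closed under convolution, so it contains $W$. ∎

### 5.2 A gradient estimate

Fix a finite $\Lambda$. Let $\mathcal L$ and $\pi$ be the generator and stationary law of $X^\Lambda$. All site indices in this subsection lie in $\Lambda$.

Write $\nabla f(k,x)=f(x+e_k)-f(x)$. Subtracting $\mathcal Lf(x)$ from $\mathcal Lf(x+e_k)$ gives $\nabla\mathcal Lf=\mathcal M\nabla f$, where
$$\begin{aligned}\mathcal Mu(k,x)={}&\sum_i\lambda\,[u(k,x+e_i)-u(k,x)]\\&+\sum_{i\ne k}R_i(x+e_k)\,[u(k,x-e_i)-u(k,x)]\\&+\sum_{i\ne k}[R_i(x)-R_i(x+e_k)]\,u(i,x-e_i)\\&+R_k(x)\,u(k,x-e_k)-R_k(x+e_k)\,u(k,x).\end{aligned}$$
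Terms involving a negative queue length have coefficient zero.

Both $\mathcal L$ and $\mathcal M$ are bounded operators on functions of at most linear growth, with the weighted supremum norm. Hence $\nabla e^{t\mathcal L}=e^{t\mathcal M}\nabla$. The off-diagonal entries of $\mathcal M$ are nonnegative, so $e^{t\mathcal M}$ preserves positivity.

Let $\psi(k,x)=w_k((Ax)_k+1)$. For $i\ne k$,
$$[R_i(x)-R_i(x+e_k)]\,(Ax)_i=a_{i-k}R_i(x+e_k).$$
The last line of $\mathcal M\psi$ equals $w_kx_k-w_k(x_k+1)=-w_k$. Therefore, by (10),
$$\mathcal M\psi(k,x)=w_k\Big(\lambda\sum_ia_{i-k}-1\Big)+\sum_{i\ne k}a_{i-k}R_i(x+e_k)(w_i-w_k)\le-\frac{1-\rho}2\,w_k.$$
Regard $w$ as a function of $(k,x)$. Applying $e^{s\mathcal M}$ and integrating gives
$$e^{t\mathcal M}\psi+\frac{1-\rho}2\int_0^te^{s\mathcal M}w\,ds\le\psi.$$

The same argument applies to every translate of $w$. Let $K_t^j=e^{t\mathcal M}\mathbf 1_{\{k=j\}}$. Since $\mathbf 1_{\{k=j\}}\le w_{k-j}\le w_{k-j}((Ax)_k+1)$, we obtain
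$$K_t^j(i,x)\le w_{i-j}((Ax)_i+1),\qquad\int_0^\infty K_t^j(i,x)\,dt\le\frac2{1-\rho}\,w_{i-j}((Ax)_i+1).\tag{11}$$
For Lipschitz $f$, positivity gives $|\nabla e^{t\mathcal L}f|\le\sum_j(\delta_jf)K_t^j$.

### 5.3 Proof of (a)

Let $f,f'$ be Lipschitz, and write $f_t=e^{t\mathcal L}f$ and $f'_t=e^{t\mathcal L}f'$. The generator is bounded on $L^2(\pi)$, and $f_t\to\pi f$ in $L^2(\pi)$ by ergodicity. Differentiate $\pi(f_tf_t')$ and use $\pi\mathcal L(f_tf_t')=0$. This gives the standard identity
$$\operatorname{Cov}_\pi(f,f')=\int_0^\infty\sum_i\mathbb E_\pi\Big[\lambda\,(\nabla f_t\nabla f_t')(i,x)+R_i(x)\,(\nabla f_t\nabla f_t')(i,x-e_i)\Big]dt.\tag{12}$$

Use the first bound of (11) for $f$ and the second for $f'$. Since $\lambda+R_i\le2$ and $X^\Lambda\le X$,
$$|\operatorname{Cov}_\pi(f,f')|\le\frac{4\,\mathbb E[((AX)_0+1)^2]}{1-\rho}\sum_{j,k}\delta_jf\,\delta_kf'\sum_iw_{i-j}w_{i-k}.$$
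Letting $\Lambda\uparrow\mathbb Z^d$ proves (a), by (F1), (F2) and dominated convergence. ∎

### 5.4 Proof of (c) and (d)

If $f$ and $f'$ are nondecreasing, every term in (12) is nonnegative. Passing to the limit shows that $X$ is associated, meaning that bounded nondecreasing local functions have nonnegative covariance.

The upper bound in (c) follows from (a). For the lower bound, $\operatorname{Var}X_0>0$ by Theorem 1. So let $k\ne0$ and take $\Lambda\supset\{0,k\}$.

Stationarity gives $\pi R_i=\lambda$ and $\pi\mathcal L(x_0x_k)=0$. Hence
$$\operatorname{Cov}_\pi(R_0,x_k)+\operatorname{Cov}_\pi(x_0,R_k)=0.$$
Each function $x_i-R_i(x)$ is nondecreasing and Lipschitz on integer configurations. With $f=x_0-R_0$, it follows that
$$2\operatorname{Cov}_\pi(x_0,x_k)=\operatorname{Cov}_\pi(f,x_k)+\operatorname{Cov}_\pi(x_0,x_k-R_k)\ge\operatorname{Cov}_\pi(f,x_k).$$

Let $Y$ and $Y'$ be the chains on $\Lambda$ started from $x$ and $x+e_k$, driven by the same Poisson processes. Let $O_t$ be the event that $\mathcal D_k$ has no atom in $[0,t]\times[0,1]$. Always $Y'(t)\ge Y(t)$, and on $O_t$ we have $Y'(t)\ge Y(t)+e_k$. Therefore, with $f'=x_k$,
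$$\nabla f_t'(k,x)\ge e^{-t},\qquad\nabla f_t(k,x)\ge\mathbb E_x[\nabla f(k,Y(t));\,O_t].$$

Choose $H\ge1$ with $\mathbb P((AX)_0>H)\le\lambda/4$. On the set $\mathcal G=\{x:x_0\ge1,\ (Ax)_0\le H\}$,
$$\nabla f(k,x)=\frac{a_kx_0}{(Ax)_0((Ax)_0+a_k)}\ge\frac{a_k}{H(H+\bar a)}.$$
Since $\pi(x_0\ge1)\ge\pi R_0=\lambda$, we have $\pi(\mathcal G)\ge3\lambda/4$. For $t\le\lambda/4$, the event $O_t\cap\{Y(t)\in\mathcal G\}$ therefore has probability at least $\lambda/2$ when $Y(0)\sim\pi$.

Keeping only the arrival term with $i=k$ in (12) gives
$$\operatorname{Cov}_\pi(f,x_k)\ge\frac{\lambda^2(1-e^{-\lambda/4})}{2H(H+\bar a)}\,a_k.$$
The constant depends on neither $k$ nor $\Lambda$. Letting $\Lambda\uparrow\mathbb Z^d$ proves (c).

Newman's theorem [7] states that a translation-invariant associated field with finite variance and summable covariances satisfies the central limit theorem over cubes, with limiting variance equal to the sum of the covariances. We have verified these hypotheses, so (d) follows. ∎
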